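# Hard Counting Problems with Simple Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polygonalization of $n$ points in the plane is a simple polygon whose vertices are exactly those points. Whether polygonalizations can be counted in polynomial time is Problem 16 of The Open Problems Project. We show that they cannot unless $\mathbf{FPT}=\mathbf{W[1]}$, and that under the Exponential Time Hypothesis they cannot be counted in time $n^{c\log n}$ for some $c>0$. This holds for points in general position with polynomially bounded integer coordinates. Along the way, we give a gadget that forces edges into a polygon by adding and subtracting counts. The same bounds follow for non-crossing Hamiltonian paths and spanning trees.

## 1 Introduction

In how many ways can we join a given set of dots into a closed loop that never crosses itself? Newborn and Moser [14] asked how large the number of such *polygonalizations* can be. It is at most exponential in the number $n$ of points [1], and its maximum lies between $\Omega(4.64^n)$ and $O(54.55^n)$ [8,17]. Whether the number can be computed in polynomial time for a given point set has been open for at least twenty-five years, and is Problem 16 of The Open Problems Project [4].

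There has been steady progress on algorithms. Alvarez, Bringmann, Curticapean and Ray [2] count polygonalizations in time $n^{O(k)}$ when the points have $k$ convex layers. For arbitrary sets, Wettstein [19] achieved $O(5.62^n)$, and Marx and Miltzow [11] reduced this to $n^{O(\sqrt n)}$. Eppstein [7] lists polygonalizations in time polynomial in their number.

The known hardness results, on the other hand, concern problems in which the input restricts the edges. Rappaport [16] showed that it is $\mathbf{NP}$-complete to decide whether a polygonalization contains a prescribed set of edges. Tuggle and Snoeyink [18] treat non-crossing Hamiltonian cycles in a given drawing of a graph. For triangulations, counting is hard when some edges are forbidden [2] or when the input is a polygon with holes [6]. With a bare set of points every edge is allowed and a polygonalization always exists, so there is no obvious way to impose a constraint. To our knowledge no superpolynomial lower bound, even a conditional one, was known for counting polygonalizations.

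In this paper we give such a bound. We show that a polynomial-time algorithm would imply $\mathbf{FPT}=\mathbf{W[1]}$, and that the Exponential Time Hypothesis (ETH) rules out time $n^{c\log n}$ for some $c>0$. Under either assumption, then, the answer to Problem 16 is no. Our point sets have no three points on a line, and their coordinates are integers of size $n^{O(1)}$. We do not prove that the problem is $\#\mathbf P$-hard.

Our construction resembles that of Moore and Robson [13] for tiling problems. They build a circuit out of pieces that must not overlap. They also observe that a component may be "dirty," changing a signal in one direction only, as long as this cannot produce a false positive. We build dirty wires out of segments that must not cross. Two ingredients are borrowed. Marx [10] showed that choosing disjoint segments is $\mathbf{W[1]}$-hard, and our circuit is a variant of his construction and of the Grid Tiling with $\le$ problem of Marx and Sidiropoulos [12]. Alternating sums over versions of a gadget are a familiar tool in parameterized counting; see for instance [3]. What is new is a gadget that makes such a sum force edges in an unrestricted point set, and a way to complete those edges to a polygon.

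We then extend the bounds to paths and trees, and close with some open questions.

## 2 Building circuits with segments

We write $N(P)$ for the number of polygonalizations of $P$. We say that two segments *cross* if they meet in a single point interior to both. Our reduction is from Clique: given a graph $G$ on the vertices $1,\dots,D$ and an integer $K$ with $2\le K\le D$, does $G$ contain $K$ mutually adjacent vertices? We may assume that $G$ has an edge. In this section we turn this question into one about choosing segments.

Our circuit is an array of *sites* $(p,q)$ with $1\le p,q\le 2K$, where $p$ is the column and $q$ is the row. Each site holds a pair of integers $(a,b)$. The rows are wires carrying $a$, and the columns are wires carrying $b$. These wires are dirty, in that we require only
$$a(p,q)\le a(p+1,q),\qquad b(p,q)\le b(p,q+1).\tag{1}$$

Each site is also a gate that allows only certain pairs. For $r\le K$ let $\bar r=r$ and $s_r=1$, and for $r>K$ let $\bar r=r-K$ and $s_r=-1$. The pairs allowed at $(p,q)$ are
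$$(a,b)=(s_q u,\,-s_p v),$$
where $u$ and $v$ are vertices of $G$ that are equal if $\bar p=\bar q$ and adjacent otherwise. We think of $u$ as the vertex carried by the row and $v$ as the vertex carried by the column.

If $w_1,\dots,w_K$ is a clique, taking $u=w_{\bar q}$ and $v=w_{\bar p}$ satisfies (1) with equality.

Conversely, suppose that allowed pairs satisfy (1). For each $i\le K$, follow the square loop
$$(i,i)\to(K+i,i)\to(K+i,K+i)\to(i,K+i)\to(i,i).$$
Its four sides carry $a=u$, $b=v$, $a=-u$ and $b=-v$ respectively. By (1), the vertex being carried never decreases in the direction of travel. At each corner $u=v$. Since the loop is closed, it carries a single vertex $w_i$ throughout. For $i<j\le K$, the site $(K+i,j)$ lies on the right side of loop $i$ and on the bottom side of loop $j$, so $w_i$ and $w_j$ are adjacent. Thus (1) can be satisfied if and only if $G$ has a $K$-clique.

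We now represent each allowed pair by a segment, which we call a *thread*. Let $L=1000D^2$, and center the site $(p,q)$ at $(X,Y)=(pL,qL)$.

- If $p+q$ is even, the site is *horizontal* and its *hub* is $o=(X+L/2,\,Y)$. The thread for $(a,b)$ lies on the line through $o$ and $(X,\,Y+4b)$. It runs from $x=X-L+4a+2$ to $x=X+L+4a-2$.
- If $p+q$ is odd, the site is *vertical* and its hub is $o=(X,\,Y+L/2)$. The thread for $(a,b)$ lies on the line through $o$ and $(X+4a,\,Y)$. It runs from $y=Y-L+4b+2$ to $y=Y+L+4b-2$.

The result looks like a woven basket, with each thread ending near the centers of two neighboring sites. All the threads of a site pass through its hub, which will be essential in the next section.

Since $|a|,|b|\le D$, a thread of a horizontal site stays in the strip $|y-Y|\le16D$. Where $|x-X|\le 16D$, its $y$-coordinate differs from $Y+4b$ by at most $128D^2/L<1$. The same estimates hold at vertical sites with the coordinates exchanged.

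Consider a thread for $(a,b)$ at a horizontal site, and a thread for $(a',b')$ at the next site to the right. The second passes completely through the strip containing the first, and within that strip its $x$-coordinate is within 1 of $X+L+4a'$. The first ends at $x=X+L+4a-2$. Therefore they are disjoint if $a\le a'$, and they cross if $a>a'$. In the same way, the thread for $(a,b)$ is disjoint from a thread for $(a'',b'')$ at the site to its left if $a''\le a$, and crosses it otherwise. Exchanging the coordinates gives the corresponding statements for $b$. So threads at adjacent sites are disjoint when (1) holds between them, and cross when it fails.

Finally, each coordinate of a thread is within $16D$ of an axis-parallel segment of length $2L$ centered on its site. For non-adjacent sites these segments are at least $L$ apart, with one exception: two horizontal sites two steps apart in a row, or two vertical sites two steps apart in a column. If (1) holds, the threads at such sites have disjoint ranges of $x$ or of $y$ respectively. We have shown the following.

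**(A)** *If $G$ has a $K$-clique, we can choose one thread at each site so that the chosen threads are pairwise disjoint. Otherwise, every choice contains two threads that cross.*

## 3 Points Alone

We now replace the threads by a set of points. The difficulty is that nothing obliges a polygon to use any thread. However, if we slide a point a short distance across a segment, the only polygons affected are those that use the segment. Subtracting one count from the other cancels all the rest. We must also prevent the affected polygons from cancelling each other, and this is the purpose of our gadget.

We will make several small moves, and we need them to be only polynomially small. Call a point *tame* if its coordinates are fractions whose numerators and denominators are $D^{O(1)}$. A bounded number of arithmetic operations preserves tameness, and a nonzero result has absolute value at least $D^{-O(1)}$. Thus if a tame point is not on a line or segment spanned by two others, its distance from it is at least $D^{-O(1)}$.

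By *small* we mean $D^{-c}$, where the constant $c$ is large enough to make this less than a tenth of all such distances among the points constructed so far. Small moves keep disjoint segments disjoint and crossing segments crossing, and they preserve the orientation of every non-collinear triple.

### 3.1 Pinwheels

Let $w=L/10$. At a horizontal site, take the hub $o$ as the origin and add the points
$$\alpha=(0,2w),\quad \beta=(0,4w),\quad \gamma=(2w,3w),\quad \varphi=(-2w,5w),\quad \psi=(4w,4w).$$
At a vertical site we exchange the coordinates. The *pinwheel* of the site consists of the three *rods* $o\beta$, $\varphi\gamma$ and $\psi\alpha$, shown in Figure 1. Each rod ends at the midpoint of another, and together they enclose the triangle $\alpha\beta\gamma$.

```
   φ .
       ` .
           β .               . ψ
           |   ` .       . '
           |       ` γ '
           |     . '
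           α . '
           |
           |
   --------o--------   threads
```
**Fig. 1.** The pinwheel at a horizontal site.

Each pinwheel lies in the $L\times L$ square whose lower left corner is the center of its site. It stays at least $w$ from the sides of this square, except where the rod $o\beta$ runs to the hub. Since $16D<w$, the pinwheels are disjoint from each other. Moreover, a pinwheel and its triangle meet the threads only at its own hub.

We group the threads and rods into *bundles*, four at each site. Each bundle has a *tip*, which lies in the interior of every segment of the bundle and is also an endpoint of one rod.

| Bundle | Tip | Rod ending at the tip |
|---|---|---|
| all threads of the site | $o$ | $o\beta$ |
| $\{o\beta\}$ | $\alpha$ | $\psi\alpha$ |
| $\{\varphi\gamma\}$ | $\beta$ | $o\beta$ |
| $\{\psi\alpha\}$ | $\gamma$ | $\varphi\gamma$ |

There are $m=16K^2$ bundles in all. We call them $F_1,\dots,F_m$, and we write $x_i$ for the tip of $F_i$ and $r_i$ for the rod ending at $x_i$. Note that if $F_i$ consists of a rod, then $r_i$ lies on the same side of that rod as the triangle does.

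Let $Q$ be the set of endpoints of all threads and rods, where endpoints of different threads are treated as different points. Then $|Q|=O(D^4)$. We remove all unintended coincidences and collinearities by small moves, placing the points one at a time. At each site we place $o,\beta,\alpha,\gamma,\varphi,\psi$ in that order, and then the two ends of each thread in turn.

Some points have a designated line. These are $\alpha$ on $o\beta$, $\varphi$ on $\beta\gamma$, $\psi$ on $\alpha\gamma$, and the second end of each thread on the line through its first end and $o$. We place each point near its original position, on its designated line if it has one, and off every other line spanned by earlier points.

There are fewer than $|Q|^2$ lines to avoid. For a point with no designated line, we search a patch of the grid $\frac1M\mathbb Z^2$ with more than $|Q|^2$ points on a side. For a point designated to lie on the line $uv$, we search more than $|Q|^2$ candidates $(1-t)u+tv$ with $t\in\frac1M\mathbb Z$. This line contains no earlier point except $u$ and $v$, and each other line excludes at most one candidate. A suitable $M=D^{O(1)}$ keeps every move small, and all coordinates end up in $M^{-3}\mathbb Z$.

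Statement (A) and the contacts described above survive these moves. The last point placed in any collinear triple must lie on its designated line, which gives the following.

**(B)** *The only collinear triples in $Q$ are $p,x_i,q$ with $pq\in F_i$, and in each of them $x_i$ lies strictly between $p$ and $q$.*

### 3.2 The reduction

In Section 3.3 we construct, in polynomial time, a set $H$ of $D^{O(1)}$ *helper* points with a common denominator $D^{O(1)}$. Adding them to $Q$ creates no new collinear triple, and they have the following property.

**(C)** *If $G$ has a $K$-clique, some Hamiltonian cycle on $Q\cup H$ contains one segment $e_i$ from each bundle $F_i$ and satisfies two conditions. First, edges with no common endpoint are disjoint, except that each tip $x_i$ touches $e_i$. Secondly, both neighbors of $x_i$ on the cycle lie strictly on the same side of the line of $e_i$.*

Let $y_i$ be the other end of the rod $r_i$. Choose $\epsilon=D^{-c}$ so that each $\epsilon|x_i-y_i|$ is small. For $\sigma\in\{0,1\}^m$, we obtain $P_\sigma$ from $Q\cup H$ by moving each tip $x_i$ to
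$$x_i+\epsilon\,(2\sigma_i-1)(x_i-y_i).$$
Thus $\sigma_i=0$ pulls the tip back from its bundle, and $\sigma_i=1$ pushes it through.

Tips slide along their own rods, and the ends of threads do not move. Hence the line of every thread and rod stays fixed. By (B), the rod $r_i$ is not parallel to any segment of $F_i$, so each tip leaves the lines of its bundle. All non-collinear triples keep their orientations, so $P_\sigma$ is in general position.

We claim that
$$\sum_{\sigma\in\{0,1\}^m}(-1)^{\sigma_1+\dots+\sigma_m}N(P_\sigma)\tag{2}$$
is the number of polygonalizations of $P_0$ that contain a segment from every bundle, where $P_0$ has all tips pulled back. To see this, regard the sets $P_\sigma$ as drawings of one vertex set. Fix a Hamiltonian cycle $Z$ on that set, and consider its contribution to (2).

First suppose that $Z$ contains no segment of some bundle $F_i$. Hold the other points fixed, and slide $x_i$ from one of its two positions to the other. Two edges can start or stop crossing only at a moment when an endpoint of one lies on the other. The only collinear triples that occur during the slide are $p,x_i,q$ with $pq\in F_i$, and in these $x_i$ is the middle point. Since $pq$ is not an edge of $Z$, no such moment occurs. So whether $Z$ is non-crossing does not depend on $\sigma_i$, and its terms cancel in pairs.

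Now suppose that $Z$ contains a segment from every bundle. Then it contains every rod, since each rod is a bundle by itself. If some $\sigma_i=1$, the rod $r_i$ crosses every segment of $F_i$, so $Z$ crosses itself. Thus only $\sigma=0$ can contribute. It contributes 1 exactly when $Z$ is a polygonalization of $P_0$, and this proves the claim.

If $G$ has no $K$-clique, then by (A) no polygonalization contains a thread from every site, so (2) is zero.

If $G$ has a $K$-clique, take the cycle given by (C) and pull all the tips back. Disjoint edges remain disjoint. One neighbor of $x_i$ is $y_i$, so $x_i$ moves to the side of $e_i$ on which both its neighbors lie. The two edges at $x_i$ therefore no longer touch $e_i$. The cycle is now a polygonalization of $P_0$ containing a segment from every bundle, so (2) is positive.

It remains to construct the helpers.

### 3.3 Rooms and doors

The helpers must be chosen without knowing the clique. Whichever threads are used, the polygon must visit all the helpers and the ends of all the other threads. We will build a small polygon in each face of a line arrangement, merge these polygons, and then splice in the chosen segments.

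The threads and rods have slopes close to $0$, $\pm\frac12$, $\pm2$ or $\infty$. After applying the similarity $(x,y)\mapsto(x-y,\,x+y)$, none of them is vertical. Now draw the following lines:

- the line of every thread and rod;
- the two lines of slope $\pm1$ through every point of $Q$;
- four more lines of slope $\pm1$, bounding a square with $Q$ in its interior.

These lines cut the square into convex polygons. We discard those inside the triangles of the pinwheels, and call the rest *rooms*. Every point of $Q$ is a vertex of the arrangement, so every thread and rod is a union of its edges. Every room lies on one side of each line.

The *height* of a point from a line will mean its vertical distance from that line. Let $\eta$ be small with respect to $Q$, the vertices of the arrangement, and the points that trisect its edges. For each side $g$ of each room, take the two points that trisect $g$ and move them vertically by $\eta$ into the room. These are our helpers, and the segment joining them is the room's *door* on $g$.

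There are $O(|Q|^2)$ helpers. Each has height exactly $\eta$ from the line of its own side, and height greater than $\eta$ from every other line. Each point of $Q$ has height either 0 or greater than $\eta$ from each line.

Suppose that $G$ has a $K$-clique. Choose pairwise disjoint threads by (A), one at each site, and choose all the rods. The only contacts among these *chosen segments* are at the tips. Call a point of $Q$ *spare* if it is not an endpoint of a chosen segment. By (B), no spare point lies on the line of a chosen segment.

**A polygon in each room.** Each spare point lies outside the triangles, so it is a corner of some room. Assign it to one such room. In each room, join the helpers and the assigned points in their order around the boundary.

If $\eta$ were zero, this would be a convex polygon inscribed in the room, possibly with some straight angles. Since $\eta$ is small, it is still simple. It lies in the room, touches the boundary only at the assigned points, and has all the room's doors among its edges. The polygons of different rooms are therefore disjoint.

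**Merging the rooms.** Call two rooms adjacent if they share a side that is not contained in a chosen segment. At each site, the chosen thread, the rods and the filled triangle form a triangle with three trees attached to it. These sets are disjoint and enclose nothing, so their complement in the open square is connected. A generic path in this complement passes only between adjacent rooms. Hence the graph of rooms is connected, and we fix a spanning tree of it.

For each edge of this tree, delete the two doors on the shared side. Then join the four helpers in pairs by two vertical *links* of length $2\eta$. Each such step merges two different cycles, so we end with a single cycle.

A link lies within $\eta$ of a trisection point. When $\eta=0$, the only room edges containing that point are those incident to the two ends of the link. All other room edges, and all other links, are therefore too far away to meet it. The merged cycle is thus a simple polygon through all the helpers and spare points.

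**Splicing in the segments.** Let $e_i=pq$ be the chosen segment of $F_i$. Take an edge $g$ of the arrangement contained in $pq$, and the face along $g$ on the side *opposite* to the rod $r_i$. This face is a room, since no triangle touches a thread, and the triangle along a rod lies on the same side as $r_i$. Its door $hh'$ on $g$ is still present, since the tree does not cross $g$.

Label this door so that $h$ is the end nearer to $p$, and replace it by the path $h,p,q,h'$. The three new edges are sides of a thin trapezoid $T_i$ with base $pq$. Apart from $h$ and $h'$, all their points have height less than $\eta$ from the line $pq$. We do this for every $i$, and check that the new edges meet nothing they should not.

1. An edge of a room's polygon has both ends on the same side of the line $pq$, at height at least $\eta$. The whole edge then has height at least $\eta$, so it can meet the new edges only at $h$ or $h'$. In that case it is incident to that point.

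2. A link across any other line has both ends on the same side of the line $pq$, at height greater than $\eta$, so it misses $T_i$. A link across the line $pq$ itself crosses it outside the segment $pq$. This link is vertical, and $T_i$ lies directly above or below $pq$, so again they are disjoint.

3. If two chosen segments are disjoint, they are more than $2\eta$ apart, so their trapezoids are disjoint.

4. If two chosen segments touch, they are $e_i$ and $r_i$ for some $i$. The trapezoid of $r_i$ is the convex hull of $r_i$ and two helpers in a room along $r_i$. That room lies on the same side of $e_i$ as $r_i$ does, so every corner of this trapezoid except $x_i$ lies strictly on that side. But $T_i$ lies in the opposite closed half-plane. The two trapezoids therefore meet only at $x_i$.

We now have a Hamiltonian cycle on $Q\cup H$ that contains all the chosen segments, and whose only improper contacts are at the tips. The neighbors of $x_i$ are two corners of the trapezoid of $r_i$, so by item 4 they lie strictly on the same side of $e_i$. This is property (C).

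Finally, we move the helpers one at a time to nearby points of a fine grid, avoiding all lines spanned by $Q$ and the earlier helpers, as in Section 3.1. These moves are small with respect to all of $Q\cup H$. They therefore preserve (C) for every choice of threads at once.

All the points of $P_\sigma$ now have a common denominator $D^{O(1)}$, which we clear by scaling. This completes the reduction.

**(D)** *Given $G$, $K$ and $\sigma\in\{0,1\}^{16K^2}$, we can construct in time $D^{O(1)}$ a set $P_\sigma$ of $n$ points in general position, where $D\le n\le D^{O(1)}$, with integer coordinates of size $n^{O(1)}$. The sum (2) is positive if $G$ has a $K$-clique, and zero otherwise.*

## 4 Lower bounds for polygons, paths and trees

Suppose that polygonalizations can be counted in polynomial time. Evaluating (2) then decides Clique in time $2^{16K^2}D^{O(1)}$, so Clique is fixed-parameter tractable. Downey and Fellows [5] showed that Clique, parameterized by $K$, is $\mathbf{W[1]}$-complete. Thus **polygonalizations cannot be counted in polynomial time unless $\mathbf{FPT}=\mathbf{W[1]}$.**

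For a quantitative bound we use ETH. By the results of Impagliazzo, Paturi and Zane [9], ETH implies that for some $s>0$, no algorithm decides 3-Satisfiability for formulas with $\mu$ clauses in time $O(2^{s\mu})$.

Fix $\theta>0$ with $16\theta^2<s/3$. Given a formula, let $K=\lceil\theta\sqrt\mu\,\rceil$, and divide the clauses into $K$ groups of at most $\lceil\mu/K\rceil$ each. A vertex of $G$ consists of a group and a choice of one literal from each of its clauses, with no two chosen literals contradicting each other. Two vertices are adjacent if they belong to different groups and their literals are consistent. Then $G$ has a $K$-clique if and only if the formula is satisfiable.

After adding isolated vertices, we have $D=K\,3^{\lceil\mu/K\rceil}$. For large $\mu$, our point sets therefore satisfy $\log_2 n\le C\sqrt\mu/\theta$, where $C$ is an absolute constant. If polygonalizations can be counted in time $n^{c\log_2 n}$, we can evaluate (2) in time
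$$2^{\,16\theta^2\mu\;+\;cC^2\mu/\theta^2\;+\;O(\sqrt\mu)}.$$
This is $O(2^{s\mu})$ whenever $cC^2/\theta^2<s/3$. Thus **under ETH there is a $c>0$ such that polygonalizations cannot be counted in time $n^{c\log_2 n}$.** By (D), both bounds hold for points in general position with polynomially bounded integer coordinates.

Finally, the cancellation in Section 3.2 never used the fact that $Z$ is a cycle. Let $\mathcal G$ be any class of graphs closed under isomorphism. Replace $N(P)$ by the number of graphs in $\mathcal G$ with vertex set $P$ whose straight edges do not cross. Then (2) counts the non-crossing members of $\mathcal G$ on $P_0$ that contain a segment from every bundle.

If $G$ has no $K$-clique, there are none. If it has one, we have constructed a polygon containing such segments, and deleting an edge at a helper turns it into a path containing them. Thus **both bounds hold for every class $\mathcal G$ that contains all cycles or all paths.** In particular, they hold for counting non-crossing Hamiltonian paths and non-crossing spanning trees.

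## 5 Discussion

We have shown that the polygonalizations of a point set in general position cannot be counted in polynomial time unless $\mathbf{FPT}=\mathbf{W[1]}$, and that ETH gives a quasi-polynomial lower bound. The same holds for non-crossing Hamiltonian paths and spanning trees.

Intuitively, exact counts reveal more than the existence problem does. We cannot stop a polygon from ignoring our circuit, but we can make every polygon that does so cancel out. The price is a factor of 2 for each bundle. A polynomial-time reduction can therefore afford only logarithmically many bundles, which is why we obtain a parameterized bound rather than $\#\mathbf P$-hardness. Similarly, since we subtract numbers that may be very close to each other, our argument says nothing about approximation.

We leave the following questions open.

1. Is counting polygonalizations $\#\mathbf P$-complete?
2. Where does its complexity lie between our lower bound and the $n^{O(\sqrt n)}$ algorithm of [11]?
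3. Can polygonalizations be approximately counted, or sampled almost uniformly, in polynomial time?
4. Is counting them fixed-parameter tractable in the number of convex layers? Our construction does not bound this number by a function of $K$.
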